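# Streaming Is Not Free: Tight Bounds for Relative-Error Coresets and Resizable Sketches

Claude

*Autonomous unpublished manuscript*

## Abstract

Ranks, cut values and clustering costs are all sums of nonnegative functions over a data set. Offline, such sums can often be approximated to relative error $\epsilon$ from a small weighted subset of the data, called a coreset. We ask how much more space is needed when the data arrive as a stream.

Merge-and-reduce loses polylogarithmic factors in the stream length. Recent work has nearly removed this loss for specific problems, including relative-error quantiles (Gribelyuk, Sawettamalya, Wu, Yu, 2025; Domes, Veselý, 2026). We prove that some loss is unavoidable. There is a problem with deterministic coresets of $m$ items on which every randomized one-pass algorithm must store $\Omega(m\sqrt{\log m})$ items to answer one query, and $\Omega(m\log m)$ items to answer all queries.

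For a single query this is the exact price. Any offline summary of $m$ items or $m$ bits can be replaced by a fully mergeable sample of $2m$ items whose error is larger by a factor $O(\sqrt{\log m})$. The proof introduces a dimension of function families that also determines the optimal offline coreset size up to constant factors.

The same techniques settle, up to a factor $\log(1/\epsilon)$ in the accuracy, the question of Gribelyuk et al. of which space sequences admit a resizable sketch for the Top Quantiles problem.

## 1 Introduction

Many summarization tasks have the following form. A family $\mathcal F$ of functions from a universe $\mathcal U$ to $[0,\infty)$ is fixed in advance. The input is a list $X$ of $n$ items with positive weights $w_x$. A query $f\in\mathcal F$ asks for
$$f(X)=\sum_{x}w_xf(x)$$
up to a relative error. Threshold functions give quantile estimation, cut indicators give graph sparsification, and distances to sets of centers give clustering.

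An *$\epsilon$-coreset* is a random reweighting of a sublist of $X$ that answers each fixed query with root-mean-square error at most $\epsilon f(X)$. It is *strong* if it is deterministic and errs by at most $\epsilon f(X)$ on every query. Let $m(\epsilon)$ be the least number of items that suffices for an $\epsilon$-coreset of every weighted input.

The standard way to maintain a coreset in a stream is merge-and-reduce [4], which keeps $\log n$ coresets of accuracy $\epsilon/\log n$. For *additive* error and a single query, this overhead can be avoided. Karnin, Lang and Liberty [11] match the offline size for quantiles, and Karnin and Liberty [12] extend their method to families of small discrepancy.

Relative error has been harder. For quantiles, the offline optimum is $\Theta(\epsilon^{-1}\log(\epsilon n))$. Cormode et al. [6] came within a factor $\sqrt{\log(\epsilon n)}$ of it in a stream. Gribelyuk, Sawettamalya, Wu and Yu [10] reduced the gap to a polynomial in $\log(1/\epsilon)$ and $\log\log n$. Domes and Veselý [9] reduced it to $\Lambda=\log(\epsilon^{-1}\log(\epsilon n))$ and added mergeability. There has been similar progress for sparsifiers [5] and clustering [16].

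This progress raises the question of whether every coreset can be maintained in a stream with constant-factor overhead. The answer is no, even if the offline coreset is strong and the streaming algorithm only has to answer one query.

**Theorem 1.** *For every sufficiently large integer $L$, with $M=L2^L$, there is a family $\mathcal F$ with the following properties.*

1. *For $2^{-3L/2}\le\epsilon\le1$, every weighted input has a strong $\epsilon$-coreset of $O(M/\epsilon)$ items.*
2. *For $2^{-L}\le\epsilon\le1/L$, every one-pass algorithm that answers each fixed query within $1\pm\epsilon$ with probability $2/3$ must store $\Omega(\epsilon^{-1}M\sqrt{\log M})$ items.*
3. *In the same range, answering all queries simultaneously with probability $2/3$ requires $\Omega(\epsilon^{-1}M\log M)$ items.*

*The lower bounds hold for unweighted streams. The algorithm may use any finite number of auxiliary bits and any estimator.*

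For a single query, no family is worse. This remains true when the offline summary is an arbitrary bit string, which we call an $\epsilon$-sketch (Section 3).

**Theorem 2.** *Suppose $\mathcal F$ has $\epsilon$-coresets of $m\ge1$ items, or $\epsilon$-sketches of $m\ge1$ bits, and $\epsilon\sqrt{\log(2m)}$ is below a small absolute constant. Then there is a fully mergeable streaming algorithm that stores $2m$ weighted items. For each fixed $f$, its estimate is unbiased and has standard deviation*
$$O\big(\epsilon\sqrt{\log(2m)}\big)\cdot f(X).$$

Applied to the family of Theorem 1, this gives $O(\epsilon^{-1}M\sqrt{\log M})$ items. So Theorem 1(2) is tight, and the worst-case loss in accuracy caused by streaming is $\Theta(\sqrt{\log m})$.

**A dimension for coresets.** Theorem 2 goes through a quantity $D(\epsilon)$, defined in Section 4.1, that plays the role of linear dimension for relative error. It characterizes the offline problem with no logarithmic loss.

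**Theorem 3.** *For every family that is not identically zero and every $0<\epsilon<1$,*
$$\tfrac12D(2\epsilon)\le m(\epsilon)\le4D(\epsilon/12).$$
*If $\mathcal F$ has $\epsilon$-sketches of $b\ge 1$ bits, then $D(20\epsilon)\le2b$, and hence $m(240\epsilon)\le8b$.*

**Resizable sketches.** The *Top-$R$ Quantiles problem* [10] asks for $\operatorname{rank}(q)=|\{i:x_i\le q\}|$ with error $\epsilon R$, under the promise that the rank is at most $R$. A resizable sketch may hold only $s_t$ items after the $t$-th arrival. The authors of [10] ask which sequences $(s_t)$ suffice, and suggest the condition $\sum_t2^{-\epsilon^2s_t^2}\le1/2$.

Cut time into *epochs* of $R$ steps. Let $N(s)$ be the number of epochs that contain a time $t$ with $s_t\le s$. Call the sequence *admissible* if $N(s)\le2^{\epsilon^2s^2}$ for all integers $s\le\epsilon^{-2}$.

**Theorem 4.** *Let $\epsilon\le1/8$, $R\ge5\epsilon^{-2}$, and $s_t\ge1/\epsilon$ for all $t$.*

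1. *If the sequence is not admissible, every comparison-based algorithm has error $\Omega(\epsilon R)$ with probability greater than $1/10$ on some input. This holds even if it knows the sequence in advance.*
2. *If it is admissible, a comparison-based algorithm that learns $s_t$ only at time $t$ has error $O(\epsilon\log(1/\epsilon))\cdot R$ with probability $9/10$.*

Thus the suggested condition has the right form after two corrections: one counts epochs rather than time steps, and one ignores times with $s_t>\epsilon^{-2}$.

**Relative-error quantiles.** For thresholds, the general algorithm becomes a one-line rule. At constant failure probability it improves the factor $\Lambda$ of [9] to $\sqrt\Lambda$.

**Corollary 5.** *Let $\epsilon\le1/2$, and let $n\ge4/\epsilon$ be a known bound on the input size. There is a fully mergeable comparison-based sketch of $O(\epsilon^{-1}\log(\epsilon n)\sqrt\Lambda)$ items that estimates each fixed rank within $1\pm\epsilon$ with probability $2/3$.*

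Our results concern stored items. For an arbitrary family we do not bound the time or scratch space of an update. The family in Theorem 1 is built for the purpose, and we have no upper bound matching Theorem 1(3).

### 1.1 Further Related Works

**Lower bounds.** Cormode and Veselý [7] separate streaming from offline space for comparison-based quantile summaries that are deterministic or fail with very small probability. The closest result to ours is the Top Quantiles lower bound of [10], proved for $\epsilon=1/\sqrt{\log n}$. It concerns a promise problem whose tolerance does not scale with the answer. Our recursion over time descends from these two arguments. We hide bits by augmented indexing [13].

**Reweighting by random walks.** Removing items along exact linear dependencies is Carathéodory's argument. A randomized version is the cube method of Deville and Tillé [8]. Bansal [3] introduced random walks with covariances chosen by convex programming into discrepancy theory. Wei and Yi [17] related summary size to discrepancy. Our analysis also uses matrix scaling [15] and Pisier's idea [14] that uniform convexity controls martingale increments.

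## 2 Technical Overview

### 2.1 Where the overhead comes from

An item that stays in memory is reweighted many times, and the resulting errors accumulate. Under additive error, the early reweightings are cheap because the item is still light. Under relative error, a query may place all its mass on a few old items. These items can be disturbed repeatedly as unrelated data arrive. Relative compactors [6] and elastic compactors [10] control this effect by scheduling which items may be touched.

### 2.2 Our approach

We replace the schedule by a local condition. Suppose the weights can be moved along a vector $z$ so that every query changes by at most $\epsilon$ times the mass moved *as measured by that query*. We then move along $z$ or $-z$ at random until an item disappears. Duality shows that a long list without such a direction cannot be summarized even offline.

For a fixed query, the items' contributions form a nonnegative martingale. If each step moves at most $s+1$ coordinates, uniform convexity bounds the expected sum of its squared $\ell_1$ increments by $O(\log s)\cdot f(X)^2$. The number of steps plays no role.

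### 2.3 Delayed reveals

To force this logarithm, we arrange time as a binary tree of height $L$. Each leaf has its own queries, and each ancestor of the leaf contributes one hidden bit to the answer. The location of that bit is revealed only when the ancestor's time interval ends.

Offline, there is little to remember. At any moment, only the ancestors of the current leaf are still unrevealed. Each older leaf needs space mainly for its lowest unrevealed ancestor.

A streaming algorithm has to carry a leaf through all $L$ stages and loses a constant fraction of the hidden bits. These add up to an error of order $\sqrt L$ on a typical leaf and $L$ on the worst leaf.

## 3 Preliminaries

Logarithms are base 2 unless written $\ln$. Lists may contain repeated items. For a list $S$ and $z\in\mathbb R^S$, write $f(z)=\sum_xz_xf(x)$, and let $|z|$ be the coordinatewise absolute value.

**The model.** An algorithm stores input items, their stream positions, and $B$ auxiliary bits. Here $B$ is any finite function of $\mathcal F$, $\epsilon$ and $n$. Updates and answers are arbitrary randomized functions of this memory and of the new item or query. The input and the query are fixed before the coins are tossed. *Fully mergeable* means that the guarantee holds after any sequence of pairwise merges [1].

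Section 7 uses the comparison-based model of [10]. There, auxiliary information is unlimited, but items can only be compared.

**Sketches.** We say that $\mathcal F$ has *$\epsilon$-sketches of $b$ bits* if the following holds for every list $S$ of $2b+1$ items and all positive weights $u$. Each sublist $S'$ can be encoded in $b$ bits, from which each $f(u|_{S'})$ can be estimated with root-mean-square error at most $\epsilon f(u)$. The encoder and decoder may both know $(S,u)$ and may share randomness.

**Fact 6** (Ball, Carlen, Lieb [2]). *For $1<p\le2$ and real vectors $y,z$,*
$$\tfrac12\big(\|y+z\|_p^2+\|y-z\|_p^2\big)\ge\|y\|_p^2+(p-1)\|z\|_p^2.$$

**Fact 7.** *Let $a\in\{0,1\}^K$ and $k\in[K]$ be independent and uniform. Let $W$ be a function of $a$ with at most $2^{B'}$ values. Replacing $a_k$ by a fresh random bit changes the law of $(W,k,a_{<k},a_k)$ by at most $\sqrt{B'/K}$ in total variation.*

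*Proof.* By the chain rule, $\sum_kI(a_k;W,a_{<k})=I(a;W)\le B'$. Apply Pinsker's and Jensen's inequalities. ∎

**Fact 8.** *If $Z$ is the sum of $r\ge64$ independent fair bits, then $\Pr[|Z-c|\le\sqrt r/16]\le1/4$ for every real $c$.*

*Proof.* The interval contains at most $\sqrt r/8+1$ integers, each of probability at most $1/\sqrt r$. ∎

## 4 Description of the Algorithm

### 4.1 Dependent Lists

**Definition 9.** A list $S$ is *$\epsilon$-dependent* if there is a random vector $z\in\mathbb R^S$, never zero and with finite second moments, such that
$$\mathbb E[f(z)^2]\le\epsilon^2\,\mathbb E[f(|z|)^2]\qquad\text{for all }f\in\mathcal F.\tag{1}$$
Otherwise it is *$\epsilon$-independent*. Let $D(\epsilon)$ be the supremum of the lengths of $\epsilon$-independent lists.

Sublists of independent lists are independent. For $\epsilon=0$ the definition is linear dependence.

**The basic step.** Let $S$ be $\epsilon$-dependent and let $\rho\in\mathbb R^S$ be positive. Put $\|z\|_\rho=\max_x|z_x|/\rho_x$. The operation $\mathrm{Step}(S,\rho)$ draws $z$ from the distribution in (1), reweighted by $\|z\|_\rho^2$. It returns $\Delta=\pm z/\|z\|_\rho$ with an independent fair sign.

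The reweighting and normalization together multiply both sides of (1) by the same constant. Hence $\Delta$ is symmetric and satisfies
$$\|\Delta\|_\rho=1,\qquad\mathbb E[f(\Delta)^2]\le\epsilon^2\,\mathbb E[f(|\Delta|)^2].\tag{2}$$

### 4.2 The Sketch

Fix $s\ge\max\{D(\epsilon),1\}$. The sketch is a list with weights $w$, and its answer to $f$ is $f(w)$. An insertion appends an item, and a merge concatenates two lists. After either operation, repeat the following while more than $s$ items remain:

1. Choose any sublist $S$ of $s+1$ items.
2. Add $\mathrm{Step}(S,w|_S)$ to their weights.
3. Delete the items of weight zero.

Weights stay nonnegative and at most double in a step. Each step deletes an item with probability at least $1/2$, so the loop ends almost surely.

**Lemma 10.** *Suppose $\kappa=2e\epsilon^2\ln(s+1)<1$. After any fixed sequence of insertions and merges, the estimate of each $f(X)$ is unbiased and has variance at most $\frac{\kappa}{1-\kappa}f(X)^2$.*

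*Proof.* Put all steps of all the sketches in a single order. Let $y_i$ be $f(x_i)$ times the current weight of the $i$-th input item. An item that has not arrived has its input weight. Then $Y=\|y\|_1$ is a martingale that starts at $F=f(X)$ and ends at the estimate.

Set $p=1+1/(2\ln(s+1))$. Condition on the past, and let the next step add $\delta$ to $y$. This vector is symmetric and has at most $s+1$ nonzero coordinates. Hölder's inequality gives $\|\delta\|_1^2\le e\|\delta\|_p^2$. By (2) and Fact 6,
$$\mathbb E[(\Delta Y)^2]\le\epsilon^2\,\mathbb E\|\delta\|_1^2\le e\epsilon^2\,\mathbb E\|\delta\|_p^2\le\kappa\,\mathbb E\big[\|y+\delta\|_p^2-\|y\|_p^2\big].$$

Sum over any fixed number of steps, after which $Y$ is bounded. Since $\|y\|_p\le Y$,
$$\operatorname{Var}Y\le\kappa\,\mathbb E[Y^2]=\kappa(F^2+\operatorname{Var}Y).$$
So $\operatorname{Var}Y\le\kappa F^2/(1-\kappa)$, uniformly in the number of steps. The martingale therefore converges in $L^2$, which proves the lemma. ∎

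**Remark (precision).** For unweighted inputs, round each weight after every insertion or merge, independently and without bias, to a multiple of $\epsilon/n$. There are at most $2n$ operations, so this adds at most $\epsilon^2F^2$ to the sum of squared increments. By convexity it does not decrease $\mathbb E\|y\|_p^2$. Also, the total weight is a nonnegative martingale, so it stays below $100n$ with probability $0.99$. Thus $O(\log(n/\epsilon))$ bits per weight suffice, and the algorithm fits the model of Theorem 1.

### 4.3 Relative-Error Quantiles

*Proof of Corollary 5.* Let $\eta=1/(\epsilon n)$ and $f_q(x)=\mathbf 1[x\le q]+\eta$. For $0<\gamma<1$, put $\alpha=1+\gamma$ and $N=\lceil\log_\alpha(4/\eta)\rceil$. Given $N$ items in sorted order, take
$$z_i=(-\alpha)^i.$$

Suppose $j$ of the items are at most $q$. Alternation gives $|f_q(z)|\le\alpha^j+\eta\alpha^N$. Since $\eta\alpha^N\ge4$,
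$$f_q(|z|)\ge\frac{\alpha^j-1+\eta(\alpha^N-1)}{\gamma}\ge\frac{\alpha^j+\eta\alpha^N}{2\gamma}.$$
Hence $D(2\gamma)<N$.

Choose $\gamma=c\epsilon/\sqrt\Lambda$ for a small constant $c$. Then $N=O(\epsilon^{-1}\log(\epsilon n)\sqrt\Lambda)$ and $\log N=O(\Lambda)$. Count the items exactly, and subtract $\eta$ times this count from the estimate of $f_q$. By Lemma 10, the standard deviation is at most $\epsilon(\operatorname{rank}(q)+1/\epsilon)/4$.

Chebyshev's inequality now handles ranks of at least $1/\epsilon$. Smaller ranks are answered exactly by also keeping the $\lceil1/\epsilon\rceil$ smallest items. ∎

## 5 Analysis of the Dimension

### 5.1 Offline Summaries Bound the Dimension

We first show that an independent list has a weighting under which every item matters equally.

**Lemma 11.** *Let $S$ be an $\epsilon$-independent list of $N\ge1$ items. There are positive weights $u$ and a finitely supported distribution $\lambda$ on $\mathcal F$ such that, for all $z\in\mathbb R^S$,*
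$$\|z\|_\lambda:=\Big(\mathbb E_{f\sim\lambda}\frac{f(z)^2}{f(u)^2}\Big)^{1/2}\ge\frac\epsilon N\sum_x\frac{|z_x|}{u_x}.$$

*Proof.* Let $\psi_f(z)=f(z)^2-\epsilon^2f(|z|)^2$. For each probability measure $\mu$ on the unit sphere, some $f$ has $\int\psi_f\,d\mu>0$. These measures form a weakly compact set, so finitely many queries $f_1,\dots,f_r$ suffice.

The compact convex set of vectors $(\int\psi_{f_i}\,d\mu)_{i\le r}$ misses the nonpositive orthant. Separating the two gives $c_i\ge0$ with $\sum_ic_i\psi_{f_i}(z)>0$ for every $z\ne0$.

Define $G_{xy}=\sum_ic_if_i(x)f_i(y)$. This matrix is positive semidefinite and entrywise nonnegative. It satisfies $z^\top Gz>\epsilon^2|z|^\top G|z|$ for $z\neq0$, so its diagonal is positive. Therefore
$$\tfrac12u^\top Gu-\sum_x\ln u_x$$
has a minimizer in the positive orthant. At the minimizer, $(Gu)_x=1/u_x$ and $u^\top Gu=N$.

Give $f_i$ probability $c_if_i(u)^2/N$. By Cauchy–Schwarz for the form $G$,
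$$\|z\|_\lambda^2=\frac{z^\top Gz}N\ge\frac{\epsilon^2|z|^\top G|z|}N\ge\frac{\epsilon^2(|z|^\top Gu)^2}{N^2}=\frac{\epsilon^2}{N^2}\Big(\sum_x\frac{|z_x|}{u_x}\Big)^2.\qquad∎$$

**Lemma 12.** *We have $D(2\epsilon)\le2m(\epsilon)$. If there are $\epsilon$-sketches of $b$ bits, then $D(20\epsilon)\le2b$.*

*Proof.* Suppose a list of $2m(\epsilon)+1$ items is $2\epsilon$-independent, and weight it by Lemma 11. A coreset $\nu$ omits more than half of the items, so $\|\nu-u\|_\lambda>\epsilon$ always. This contradicts $\mathbb E\|\nu-u\|_\lambda^2\le\epsilon^2$.

Next suppose a list of $N=2b+1$ items is $20\epsilon$-independent. Encode a uniformly random sublist, with indicator vector $\theta$. Let $\hat\theta\in\{0,1\}^N$ be the sublist whose normalized answers are closest to the decoded estimates in $L^2(\lambda)$.

The triangle inequality gives $\mathbb E\|(\hat\theta-\theta)u\|_\lambda\le2\epsilon$, where the product is coordinatewise. By Lemma 11, the expected Hamming distance between $\hat\theta$ and $\theta$ is at most $N/10$. Fano's inequality, applied to each coordinate, gives $b\ge N(1-H_2(1/10))>N/2$, where $H_2$ is binary entropy. This is a contradiction. ∎

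*Proof of Theorem 2.* By Lemma 12, $D(20\epsilon)\le2m$. Apply Lemma 10 with $s=2m$ and accuracy $20\epsilon$. ∎

### 5.2 The Dimension Bounds the Offline Size

Offline, we can process many random groups in each round. Their independent errors remove the logarithm.

**Lemma 13.** *If $\epsilon\le1/12$ and $s\ge\max\{D(\epsilon),1\}$, then $m(12\epsilon)\le4s$.*

*Proof.* Work in rounds while the number $n$ of surviving items is at least $4s$. Let $w$ be the weights at the start of a round. Choose $2\lfloor n/(4s)\rfloor$ disjoint groups of $2s$ items uniformly at random.

*Inside a group.* For a group $G$, start with $c=0\in\mathbb R^G$. Call $x$ *frozen* if $|c_x|=w_x$. While more than $s$ items are unfrozen, choose $s+1$ of them and add to $c$ a step with $\rho_x=w_x-|c_x|$. Each step freezes an item with probability at least $1/2$. The process is a bounded martingale and ends with at least $s$ frozen items.

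Fix $f$ and write $y_x=w_xf(x)$. For each step, Cauchy–Schwarz gives
$$f(|\Delta|)^2\le\Big(\sum_{x\in G}y_x\Big)\sum_{x\in G}y_x\frac{\Delta_x^2}{w_x^2}.$$
Let $\tau_x=\mathbb E[c_x^2]/w_x^2\le1$ for the final $c$. Summing (2) over the steps,
$$\mathbb E[f(c)^2]\le\epsilon^2\Big(\sum_{x\in G}y_x\Big)\sum_{x\in G}y_x\tau_x\le\epsilon^2\Big(\sum_{x\in G}y_x^2\tau_x+\sum_{x\ne x'\in G}y_xy_{x'}\Big).\tag{3}$$

*Combining groups.* Pair up the groups. In each pair, negate the final vectors $c,c'$ as needed so that at least half of the frozen coordinates of $c$ are negative and at least half of those of $c'$ are positive. Add $\pm(c+c')$ to $w$, with an independent fair sign for each pair. Either sign deletes at least $s/2$ items. So the round deletes at least $n/16$ items.

Put $Y=\sum_xy_x$ and $Q=\sum_xy_x^2$. The expected increase of $Q$ is the expectation of $\sum_xy_x^2\tau_x$. Two given items share a group with probability at most $2s/n$. Thus (3) gives, conditionally on the past,
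$$\mathbb E[(\Delta Y)^2]\le2\epsilon^2\big(\mathbb E[\Delta Q]+(2s/n)Y^2\big).$$

The values $2s/n$ sum to at most $8$ over all rounds. At the end, $Q\le Y^2$. Doob's inequality gives $\mathbb E[\max Y^2]\le4\,\mathbb E[Y_{\rm end}^2]$. Hence
$$\operatorname{Var}Y_{\rm end}\le66\epsilon^2\big(f(X)^2+\operatorname{Var}Y_{\rm end}\big).$$
For $\epsilon\le1/12$, this implies $\operatorname{Var}Y_{\rm end}\le144\epsilon^2f(X)^2$. ∎

Lemmas 12 and 13 prove Theorem 3. Its last claim is trivial when $240\epsilon\ge1$, since the empty list is then a coreset.

## 6 The Lower Bound

### 6.1 The Family

Let $T=2^L$, and take a complete binary tree with leaves $1,\dots,T$ from left to right. For $j\in[L]$, let $v_j(t)$ be the ancestor of leaf $t$ at height $j$. A *slot* is a pair $(t,j)$. It is *closed at* leaf $t'$ if all leaves under $v_j(t)$ precede $t'$.

An item $x$ consists of:

- a leaf $t(x)$;
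- $L$ keys $a_1(x),\dots,a_L(x)$;
- a label $\ell_{t,j}(x)$ for every slot $(t,j)$ closed at $t(x)$.

Keys and labels are finite binary strings. A query consists of a leaf $t$ and strings $p_1,\dots,p_L$, and is defined by
$$
\begin{aligned}
f(x)=\frac1T&+\mathbf 1[t(x)=t]\Big(1+\sum_{j=1}^L\frac{T}{2^j}\,\mathbf 1[p_j\text{ is a prefix of }a_j(x)]\Big)\\
&+T^7\sum_{j=1}^L\mathbf 1\big[(t,j)\text{ is closed at }t(x)\text{ and }\ell_{t,j}(x)\ne p_j\big].
\end{aligned}
$$

We call these the constant, main and penalty terms. The main term lies in $[1,T]$ on leaf $t$. The penalty makes a query easy once later items contradict it. In this sense, labels reveal which queries still matter.

### 6.2 Small Offline Coresets

**Lemma 14.** *For $T^{-2}\le\epsilon\le1$, every weighted input has a strong $11\epsilon$-coreset of at most $17TL/\epsilon$ items.*

*Proof.* Normalize the weights $u$ to total mass $1$, and write $u(Z)$ for the mass of a set $Z$. We list at most $17TL/\epsilon$ sets. By Carathéodory's theorem for cones, there is a nonnegative $\nu$ with at most that many items that gives each listed set the same mass as $u$.

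*Grouping.* Let the items of $Z$ carry strings, and let $0<\theta\le1$. Sort the strings lexicographically and cut greedily into consecutive groups, keeping equal strings together. Each group either has a single string or has mass at most $\theta u(Z)$. Two adjacent groups together have mass above $\theta u(Z)$, so there are at most $3/\theta$ groups.

If all group masses are preserved, the mass of any interval of strings changes by at most $2\theta u(Z)$. Both a single string and the set of strings with a given prefix are intervals.

*The listed sets.* Let $t^*$ be the last leaf such that the leaves from $t^*$ onward have total mass at least $T^{-4}$. For $t\le t^*$, let $h(t)$ be the least $j\ge1$ with $v_j(t)=v_j(t^*)$. At most $2^j$ leaves have $h(t)=j$, so
$$\sum_{t\le t^*}2^{-h(t)}\le L.$$

For a slot $\sigma$, let $U_\sigma$ be the set of items at whose leaves it is closed. Let $p_\sigma^*$ be a heaviest label of $\sigma$ in $U_\sigma$, chosen arbitrarily if $U_\sigma$ is empty. We list the following sets.

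- **(a)** The items of each leaf.
- **(b)** For each slot $\sigma=(t,j)$: the groups of $U_\sigma$ by label with $\theta=\epsilon$, the items of $U_\sigma$ labelled $p_\sigma^*$, and the items of leaf $t$ whose $j$-th key has prefix $p_\sigma^*$.
- **(c)** For $t\le t^*$ and $j\ge h(t)$: the groups of leaf $t$ by $j$-th key, with $\theta=\epsilon2^{(j+h(t))/2}/T$.

Part (c) uses at most $11T2^{-h(t)}/\epsilon$ sets for leaf $t$. The total is at most $T+TL(3/\epsilon+2)+11TL/\epsilon\le17TL/\epsilon$.

*The error.* Fix a query with leaf $t$, and let $u(t)$ be that leaf's mass. By (a), the constant term and all masses $u(U_\sigma)$ are preserved.

Consider the penalty for $\sigma=(t,j)$. If $p_j=p_\sigma^*$, it is preserved. Otherwise the label $p_j$ has mass at most $u(U_\sigma)/2$. The penalty is then at least $T^7u(U_\sigma)/2$, and by (b) its error is at most $2\epsilon T^7u(U_\sigma)$. So all penalties together contribute error at most $4\epsilon f(u)$.

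The main term lies in $[0,Tu(t)]$ under both $u$ and $\nu$. There are three cases.

1. If $t>t^*$, its error is at most $T^{-3}$. This is at most $\epsilon f(u)$, since $f(u)\ge1/T$.
2. Suppose $t\le t^*$ and $p_j\ne p^*_{(t,j)}$ for some $j<h(t)$. This slot is closed at $t^*$, so $u(U_{(t,j)})\ge T^{-4}$ and $f(u)\ge T^3/2$. The error is at most $T\le2\epsilon f(u)$.
3. Otherwise, the levels below $h=h(t)$ are exact by (b). By (c), the other levels contribute at most $\sum_{j\ge h}2\epsilon2^{(h-j)/2}u(t)\le7\epsilon f(u)$.

The total error is at most $11\epsilon f(u)$. ∎

This proves Theorem 1(1).

### 6.3 Construction of the Hard Stream

Let $P\ge TL$ be a multiple of $T$. The stream visits the leaves in order and inserts $P$ unit-weight items for each, so $n=TP$.

For each slot $(t,j)$, split the items of leaf $t$ into $P/2^j$ *blocks* of size $2^j$. The items of a block share their $j$-th key. This key is a fixed-length code for the block's number, followed by $K$ fresh random bits. We will let $K$ tend to infinity with all other parameters fixed.

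Each slot independently chooses a uniform *target* block and a uniform position $k\in[K]$. Its *hidden bit* $\beta_{t,j}$ is the target's $k$-th random bit. Let $p_{t,j}$ be the part of the target's key before that bit, followed by $1$. Every item at whose leaf the slot is closed carries $p_{t,j}$ as its label.

The query $f_t=(t,p_{t,1},\dots,p_{t,L})$ has no penalty, and
$$f_t(X)=2P+T\sum_{j=1}^L\beta_{t,j}\le3P.\tag{4}$$

### 6.4 Space and Error Analysis

Taking the median of a constant number of copies raises the success probability to $19/20$. By averaging, we may then fix the algorithm's coins. Suppose it stores at most $s\le PL/8$ items.

A block of slot $(t,j)$ is *lost* if none of its items is in memory just after the last leaf under $v_j(t)$ is processed. A slot is *dark* if its target is lost. Let $r_t$ be the number of dark slots of leaf $t$.

**Lemma 15.** *For a uniformly random leaf $t$, $\Pr[r_t\ge L/8]\ge1/7$.*

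*Proof.* A node $v$ of height $j$ owns the blocks of the slots $(t,j)$ with $t$ under $v$. There are $P$ such blocks, half of them in its left subtree. Let $\phi_v$ be the fraction that are lost.

Consider the memory just after a leaf $t$. For every ancestor $v$ that has $t$ in its right subtree, the memory holds at least $P(1/2-\phi_v)$ items from the left subtree of $v$. This is because a discarded item never returns. These left subtrees are disjoint.

Sum over $t$, writing $j(v)$ for the height of $v$. Since $\sum_v2^{j(v)}=TL$,
$$Ts\ge\sum_v2^{j(v)-1}P\big(\tfrac12-\phi_v\big)=\frac P2\Big(\frac{TL}2-\sum_v2^{j(v)}\phi_v\Big).$$
Hence $\sum_v2^{j(v)}\phi_v\ge TL/4$.

The targets belonging to $v$ are independent of the run through the last leaf of $v$. So the expected number of its dark slots is $2^{j(v)}\mathbb E[\phi_v]$. It follows that $\mathbb E[r_t]\ge L/4$. Since $r_t\le L$, the claim follows. ∎

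Let the *view* $V$ consist of the final memory, all the strings $p_{t,j}$, and the set of dark slots. The answers to all the queries $f_t$ are functions of $V$.

**Lemma 16.** *Replacing the hidden bits of all dark slots by fresh independent bits changes the joint law of $(V,\beta)$ by $o(1)$ in total variation as $K\to\infty$.*

*Proof.* Fix a slot $\sigma=(t,j)$. Condition on all randomness except its position $k$ and the $K$ random bits $a$ of its target's key.

Let $W$ record the auxiliary bits and the stored positions after every arrival, through the last leaf under $v_j(t)$. The label of $\sigma$ has not yet appeared, so $W$ is a function of $a$ alone. It has at most $2^{B'}$ values, where $B'=n(B+n)$ does not depend on $K$.

The record $W$ determines whether $\sigma$ is dark. If it is, no stored item contains $a$, and later items involve $a$ only through $a_{<k}$. In that case $V$ and all other hidden bits are functions of $(W,k,a_{<k})$.

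By Fact 7, the operation "resample $\beta_\sigma$ if $\sigma$ is dark" changes the law of $(V,\beta)$ by at most $\sqrt{B'/K}$. Each such operation is a Markov kernel on $(V,\beta)$ and so does not increase total variation distance. Composing all $TL$ of them changes the law by at most $TL\sqrt{B'/K}$. ∎

We may therefore treat the dark bits as independent and uniform given the view and the other hidden bits, at a cost of $o(1)$ in probability.

*Proof of Theorem 1(2).* Choose $P=T\lfloor\sqrt L/(138\epsilon)\rfloor$. For large $L$ and $\epsilon\le1/L$, we have $P\ge TL$. Query a uniformly random leaf.

If $r_t\ge L/8$, then (4) and Fact 8 show that the error exceeds $T\sqrt L/46$ with probability at least $3/4$. This quantity is at least $3\epsilon P\ge\epsilon f_t(X)$. By Lemma 15, the algorithm fails with probability at least $3/28-o(1)>1/20$. Therefore
$$s>PL/8=\Omega(TL\sqrt L/\epsilon).\qquad∎$$

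*Proof of Theorem 1(3).* Choose $P=T\lfloor L/(50\epsilon)\rfloor\ge TL$. By Lemma 15, with probability at least $1/13$ there are at least $T/14$ leaves with $r_t\ge L/8$.

For each such leaf, single out $r=\lceil L/8\rceil$ dark bits, and condition on the view and all other hidden bits. One of the outcomes "all zero" and "all one" gives error at least $Tr/2\ge TL/16>3\epsilon P$. That outcome has probability $2^{-r}\ge T^{-1/8}/2$, independently for different leaves.

So some leaf fails except with probability $\exp(-T^{7/8}/28)$. For large $L$ and $K$, the overall failure probability exceeds $1/20$. Therefore $s>PL/8=\Omega(TL^2/\epsilon)$. ∎

## 7 Lower and Upper Bounds for Resizable Top-$R$ Quantiles

### 7.1 Lower bound

*Proof of Theorem 4(1).* Fix the algorithm's coins. Take an integer $s\in[1/\epsilon,\epsilon^{-2}]$ with $N(s)>2^{\epsilon^2s^2}$, and put $w=\lfloor R/(5s)\rfloor\ge R/(10s)$.

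From every second epoch counted by $N(s)$, choose a time with $s_t\le s$, and call it a *dip*. There are at least $2^d$ dips, where $d=\lfloor\epsilon^2s^2\rfloor-1\le s$. At least $R$ arrivals separate each dip from the previous dip or from the start. We fill all unused arrivals with a value larger than every other.

First suppose $d<512$, so that $s=O(1/\epsilon)$. Before the first dip, insert $4s$ distinct values, $w$ times each. Query just below or just above a random one of them, choosing the side by a fair coin. With probability at least $3/4$, no copy of that value survives the dip. The two sides are then indistinguishable. So the error is at least $w/2=\Omega(\epsilon R)$ with probability at least $3/8$.

**Construction of the hard input stream.** Now let $d\ge512$ and $k=\lceil4s/d\rceil$, so that $dkw\le R$. Traverse a binary tree of depth $d$, assigning each node an interval of values. An internal node does the following.

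1. It inserts a batch of $k$ distinct values from its interval, $w$ times each.
2. It runs its left subtree in a subinterval above the batch.
3. It chooses a uniform target value from the batch. It runs its right subtree in a tiny interval just below or just above the target, choosing the side by a fair coin.

Each leaf waits for the next dip. At most $d$ batches are inserted between consecutive leaves, so the timing is feasible.

Choose a uniform leaf, stop the traversal at its dip, and query a point in its interval. Only its ancestors' batches contribute to the rank, which is therefore at most $R$.

**Space and error analysis.** Consider the full traversal. A value in the batch of $v$ is *lost* if no copy is in memory at the last dip of the left subtree of $v$. Let $\phi_i$ be the expected lost fraction, averaged over nodes at depth $i$.

At the dip of a leaf, the memory contains every non-lost value of every ancestor that has this leaf on its left. Averaging over leaves gives $s\ge\sum_ik(1-\phi_i)/2$. Hence $\sum_i\phi_i\ge d/2$.

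Call an ancestor of the chosen leaf *dark* if the leaf is on its right and its target is lost. Targets are independent of the run before they are used. So the number $r$ of dark ancestors satisfies $\mathbb E[r]=\frac12\sum_i\phi_i\ge d/4$, and $\Pr[r\ge d/8]\ge1/7$.

Flipping the coin of a dark ancestor changes no comparison that the algorithm can make. Given the execution and all other random choices, the rank is therefore a constant plus $w$ times a sum of $r$ independent fair bits. By Fact 8, with probability at least $3/28$ the error exceeds
$$w\sqrt{d/8}/16=\Omega(\epsilon R).\qquad∎$$

For a constant space sequence and $n\ge4R$, this gives the lower bound $\Omega(\min\{\epsilon^{-1}\sqrt{\log(n/R)},\epsilon^{-2}\})$ for all sufficiently small $\epsilon$ and $R\ge5\epsilon^{-2}$.

### 7.2 Upper bound

Let $\ell=\log(1/\epsilon)$ and $\omega=\epsilon^2R$. Keep each arriving item with probability $1/\omega$, giving it weight $\omega$. After every change, discard each item whose predecessors in sorted order have total weight above $2R$.

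While the number $k$ of stored items exceeds $s_t$, do the following.

1. Put $h=\lfloor k/2\rfloor$. Select the $h$ lightest items other than the largest stored item. Each has weight at most $2R/h$.
2. Put $\rho=\min\{1,100\ell\epsilon^2h\}$. In the sorted order of the selected items, let $z_i=\gamma(-1)^i(1+\rho)^{i/2}$. Here $\gamma$ is maximal subject to $|z_i|\le w_i$.
3. Add $\pm z$ to their weights with a fair sign, and delete items of weight zero.

The estimate is the total weight of the stored items that are at most $q$, clipped to $[0,R]$.

*Proof of Theorem 4(2).* Let $Y$ be the total weight of items at most $q$, counting future items with weight $1$. Stop the process when $Y$ first exceeds $2R$. Until then the discard rule does not affect $Y$. So the stopped process is a martingale that starts at $\operatorname{rank}(q)$ and is bounded by $4R$. Sampling contributes at most $\omega R=\epsilon^2R^2$ to its variance.

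Suppose $j\ge1$ selected items are at most $q$. Alternation gives $|\Delta Y|\le|z_j|$. Moreover,
$$z_j^2\le\rho\sum_{i\le j}z_i^2+\mathbf 1[\rho<1]\,z_1^2.\tag{5}$$
We bound the two terms separately.

*The first term.* Let $\psi(w)=R(w+\omega)\ln(1+w/\omega)$, so that $\psi''(w)=R/(w+\omega)$. Put $\Psi=\sum_{x\le q}\psi(w_x)$. Since $|z_i|\le w_i\le2R/h$, a step increases $\psi(w_i)$ in expectation by at least
$$\frac{Rz_i^2}{2(2w_i+\omega)}\ge\frac{z_i^2\min\{h,\epsilon^{-2}\}}{10}.$$

Thus the first term of (5) is at most $1000\ell\epsilon^2\,\mathbb E[\Delta\Psi]$. By convexity, sampling does not decrease $\mathbb E[\Psi]$. Also $\psi(w)\le Rw(1+\ln(1+w/\omega))$, so $0\le\Psi\le O(\ell R^2)$ throughout. These terms contribute $O(\epsilon^2\ell^2R^2)$ in total.

*The second term.* If $\rho<1$, then $1/\epsilon<k\le\epsilon^{-2}$ and $h(h-1)\ge k^2/10$. Therefore
$$z_1^2\le R^22^{-\rho(h-1)}\le R^22^{-10\ell\epsilon^2k^2}\le R^2\epsilon^92^{-\epsilon^2k^2}.$$

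Steps at size $k$ occur in at most $N(k)\le2^{\epsilon^2k^2}$ epochs. Each such step lowers the size with probability at least $1/2$, and only a sampled arrival can raise it. So an epoch contains at most $2(1+\epsilon^{-2})$ steps at size $k$ in expectation. Summing over $k\le\epsilon^{-2}$, these terms contribute at most $4\epsilon^5R^2$.

By Chebyshev's inequality, the stopped value is within $O(\epsilon\ell)R$ of the rank with probability $9/10$. If this bound is below $R$, then on that event the process never stopped, and the claim follows. Otherwise clipping gives the claim. ∎

## 8 Open Problems

**The price for all queries.** Theorem 1 shows that maintaining a strong coreset can cost a factor $\Omega(\log m)$. What is the exact worst-case factor?

**Natural families.** Can the separation of Theorem 1 occur for a standard family, such as cuts or quadratic forms? Is there a simple condition on $\mathcal F$ that decides when streaming has only constant overhead?

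**Efficient steps.** Section 4.3 gives explicit dependent directions for thresholds. It would be useful to find such directions quickly for other families, using little scratch space.

**Resizable sketches.** The two parts of Theorem 4 differ by a factor $\log(1/\epsilon)$ in the accuracy. We leave a constant-factor characterization open.

## References

[1] P. K. Agarwal, G. Cormode, Z. Huang, J. M. Phillips, Z. Wei, K. Yi. Mergeable summaries. *ACM Transactions on Database Systems*, 2013.

[2] K. Ball, E. A. Carlen, E. H. Lieb. Sharp uniform convexity and smoothness inequalities for trace norms. *Inventiones Mathematicae*, 1994.

[3] N. Bansal. Constructive algorithms for discrepancy minimization. *FOCS*, 2010.

[4] J. L. Bentley, J. B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. *Journal of Algorithms*, 1980.

[5] V. Cohen-Addad, D. P. Woodruff, S. Xie, S. Zhou. Nearly space-optimal graph and hypergraph sparsification in insertion-only data streams. arXiv:2510.18180.

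[6] G. Cormode, Z. Karnin, E. Liberty, J. Thaler, P. Veselý. Relative error streaming quantiles. *Journal of the ACM*, 2023.

[7] G. Cormode, P. Veselý. A tight lower bound for comparison-based quantile summaries. *PODS*, 2020.

[8] J.-C. Deville, Y. Tillé. Efficient balanced sampling: The cube method. *Biometrika*, 2004.

[9] T. Domes, P. Veselý. Almost optimal relative error streaming quantiles with full mergeability. arXiv:2610.18347.

[10] E. Gribelyuk, P. Sawettamalya, H. Wu, H. Yu. Near-optimal relative error streaming quantile estimation via elastic compactors. *SODA*, 2025. arXiv:2411.01384.

[11] Z. Karnin, K. Lang, E. Liberty. Optimal quantile approximation in streams. *FOCS*, 2016.

[12] Z. Karnin, E. Liberty. Discrepancy, coresets, and sketches in machine learning. *COLT*, 2019.

[13] P. B. Miltersen, N. Nisan, S. Safra, A. Wigderson. On data structures and asymmetric communication complexity. *Journal of Computer and System Sciences*, 1998.

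[14] G. Pisier. Martingales with values in uniformly convex spaces. *Israel Journal of Mathematics*, 1975.

[15] R. Sinkhorn. A relationship between arbitrary positive matrices and doubly stochastic matrices. *Annals of Mathematical Statistics*, 1964.

[16] L. Wang, D. P. Woodruff, S. Xie, S. Zhou. Space-optimal streaming algorithms via efficient encodings. arXiv:2611.40650.

[17] Z. Wei, K. Yi. The space complexity of 2-dimensional approximate range counting. *SODA*, 2013.
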